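# The bulk-edge index of disordered Thouless pumps without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a loop of periodic Jacobi operators (a Thouless pump) perturbed by a static random potential, on a sample of length $L$. While a spectral gap survives the disorder, its bulk-edge index is a deterministic integer. We prove that Anderson localization does not protect this integer, and we determine what replaces it. As soon as the gap closes during part of the cycle, the index has size $\sqrt L$. After division by $\sqrt L$, the indexes of consecutive gaps converge to independent centered Gaussian variables. Their variance is an explicit integral involving the density of states and the eigenvalue velocities at the Fermi level. The limit theorem holds at every filling and every disorder strength. It establishes, for pumps with Anderson disorder, the random walk behavior predicted by Ippoliti and Bhatt.

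## 1. Introduction

A one-dimensional insulator that is deformed slowly and cyclically transports an integer charge per cycle [Th]. This integer is a Chern number: the bulk index. It equals the spectral flow of the states attached to a boundary or a dislocation: the edge index. See [Ha, EG] for lattice systems and [Dr, Go] for continuous dislocated systems.

Real samples are disordered, and disorder fills spectral gaps. In the quantum Hall effect, quantization and the bulk-edge correspondence survive as long as the states at the Fermi level are localized [BES, EGS]. For pumps, Niu and Thouless [NT] showed that the index is stable while a gap remains. In one dimension all states are localized, so one could hope that the index stays stable after the gap closes.

We show that it does not, and we compute its asymptotic law.

### 1.1. Description of the model

The clean pump is the family of operators on $\ell^2(\mathbb Z)$
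$$(H_0(t)u)_x=-J_x(t)u_{x+1}-J_{x-1}(t)u_{x-1}+V_x(t)u_x,\qquad t\in\mathbb T=\mathbb R/2\pi\mathbb Z .$$
Here $J_x>0$ and $V_x$ are real trigonometric polynomials in $t$, $q$-periodic in $x$. The disorder consists of i.i.d. variables $\omega_x$ that do not depend on $t$. We assume:

- **(H1)** $\omega_x$ has a density $g$ that is Lipschitz and positive on $[-\lambda,\lambda]$ and vanishes elsewhere.
- **(H2)** The map $t\mapsto(J_1,\dots,J_q,V_2-V_1,\dots,V_q-V_1)$ is an embedding of $\mathbb T$.

Let $L$ be a multiple of $q$. Repeat $\omega_1,\dots,\omega_L$ periodically and set $H(t)=H_0(t)+\omega$. On the sequences with $u_{x+L}=e^{i\xi}u_x$, this operator describes a ring threaded by a flux $\xi$, and it has $L$ eigenvalues.

Almost surely, the $L-1$ gaps of $H(t)$ are open for all $t$ (Lemma 2.1), although most of them shrink as $L\to\infty$. The first $n$ eigenspaces therefore form a bundle over the torus of pairs $(\xi,t)$. Its Chern number $\mathrm{Ch}_n$ is the charge pumped by $n$ fermions. It is also the edge index of the $n$-th gap.

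### 1.2. A sharp threshold

Let $G_j\ge0$ be the minimum over $t$ of the length of the $j$-th gap of $H_0(t)$, for $1\le j<q$. A simple version of our results is:

**Corollary 1.** *Assume (H1) and (H2), and let $n=jL/q$.*

- *If $2\lambda<G_j$, then $\mathrm{Ch}_n$ equals the index of the clean pump, for all $L$ and $\omega$.*
- *If $2\lambda>G_j$, then $\mathrm{Ch}_n/\sqrt L$ converges in law to a non-degenerate centered Gaussian.*

*If instead $n/L\to\nu\in(0,1)\setminus q^{-1}\mathbb Z$, the second conclusion holds for every $\lambda>0$.*

### 1.3. The law of the index

Let $E_k(t)$ be the eigenvalues of the ring with $\xi=0$. We show in §2.4 that energies and velocities have a joint density of states:
$$\lim_{L\to\infty}\frac1L\,\mathbb E\sum_kF\big(E_k(t),\dot E_k(t)\big)=\iint F(E,v)\,\mu_{E,t}(dv)\,dE. \tag{1.1}$$
The measure $\mu_z$ depends continuously on $z=(E,t)$. Its mass $\rho(z)$ is the density of states. Set
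$$\kappa(z)=\frac1{2\rho(z)}\iint|v-v'|\,\mu_z(dv)\,\mu_z(dv'),\qquad \mathcal N(E,t)=\int_{-\infty}^E\rho(E',t)\,dE',$$
with $\kappa=0$ where $\rho=0$. Given $\nu\in(0,1)$, let $E_F(t)$ be a solution of $\mathcal N(E,t)=\nu$. The number $\kappa(E_F(t),t)$ does not depend on this choice, and it is continuous in $t$.

**Theorem 1.** *Assume (H1) and (H2), and let $n/L\to\nu\in(0,1)$. For every fixed $m$, the vector $L^{-1/2}(\mathrm{Ch}_n,\dots,\mathrm{Ch}_{n+m})$ converges in law to a vector of independent centered Gaussian variables with variance*
$$\sigma^2=\frac1{12}\int_0^{2\pi}\kappa\big(E_F(t),t\big)\,dt .$$

In particular, the Chern number $\mathrm{Ch}_{n+1}-\mathrm{Ch}_n$ of a single level is asymptotically Gaussian with variance $2\sigma^2L$.

**Theorem 2.** *We have $\sigma>0$ if and only if $\rho(E_F(t),t)>0$ for some $t$. This holds as soon as, for some $t$, the distance from $E_F(t)$ to the spectrum of $H_0(t)$ is less than $\lambda$.*

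### 1.4. Proof of Theorem 1

When the $n$-th and $(n+1)$-th eigenvalues nearly collide, a particle tunnels between two localization centers. The proof has four steps.

- In §4 we write the index as a sum over these events. Each contributes the signed length, divided by $L$, of the arc with the larger tunneling amplitude.
- In §5 we deal with the main difficulty. The index of an eigenvalue depends on the whole sample, so the events at level $n$ are not local. We show that their positions can nevertheless be moved freely, up to errors $O(L^{-\infty})$.
- In §6 we show that there are asymptotically $12\sigma^2L$ events, and that they do not concentrate on a few pairs of sites.
- In §7 we replace the arc of larger amplitude by the shorter arc and compute moments. The factor $1/12$ is the variance of the uniform law on $[-1/2,1/2]$.

### 1.5. Comparison with earlier work

The theorems of [Dr, Go] concern periodic media with an open gap; [Dr] asks for random analogs. Chern, Onoda, Murakami and Nagaosa [COMN] identified resonant tunneling as the pumping mechanism in Anderson insulators. The loss of quantization after the gap closes was observed numerically in [HBSH, LP].

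The closest work is that of Ippoliti and Bhatt [IB]. They mapped a thin quantum Hall torus to a disordered pump. They argued, heuristically and numerically, that electrons perform random walks with about $L$ steps along shortest arcs, so that Chern numbers are approximately normal of size $\sqrt L$. That picture is theirs. We know of no earlier proof for any disordered pump, and no earlier formula for the variance.

Long-distance hybridization under slow deformations is studied in [KNS, DEF]. The bound (2.5) combines ideas from [CGK] and [NTV]. Lemma 5.3 is a Bernoulli decomposition in the spirit of [AGKW], and §7.2 is related to de Jong's theorem [dJ].

### 1.6. Further perspectives

- The proof relies on rank-one perturbations. We expect the same law for the continuous operators of [Dr] with a random background, but do not prove it.
- $\mathrm{Ch}_n$ describes the adiabatic limit at fixed $L$. We do not treat the opposite order of limits, nor the trace per unit volume computed in [LP].

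### Notations

- We write $z=(E,t)$, with $E$ in a fixed compact interval containing all spectra. The constants $C,c,a>0$ do not depend on $L$ or $z$. We set $\Gamma=1+\sup\|\dot H_0\|$.
- $d$ is the distance on $\mathbb Z_L$. An *arc* is a proper interval of $\mathbb Z_L$, and $(x,y)=\{x+1,\dots,y-1\}$.
- The *ring* is $H(t)$ with $\xi\in\{0,\pi\}$, and $(E_k,\psi_k)$ are its ordered, normalized eigenpairs. Events are required to hold for both values of $\xi$.
- For $X\subset\mathbb Z_L$, $H_X$ is the restriction to $X$, $G_X=(H_X-E)^{-1}$, and $N_X(z)$ counts the eigenvalues below $E$. We write $N=N_{\mathbb Z_L}$. Removing one site, or changing one $\omega_x$, changes $N_X$ by at most $1$.
- The scales are
$$\ell=q\lceil\log^2L\rceil,\quad D=3\ell^2,\quad D'=\ell^3,\quad \rho_0=e^{-\sqrt{\log L}},\quad r=L^{2/5},\quad h=2\pi L^{-C_0},$$
where $C_0$ is a large fixed integer. Thus $\ell^C\rho_0\to0$ for every $C$, and $\rho_0=L^{-o(1)}$.
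- *Grid points* have both coordinates in $h\mathbb Z$. A *step* is an interval $[t_i,t_{i+1})$ with $t_i=ih$.
- *W.o.p.* means with probability $1-O(L^{-\infty})$. Such events can be intersected over all grid points, and assumed when taking expectations of polynomially bounded variables.
- A *quasimode* is an approximate eigenvector with error $O(e^{-c\ell})$.

## 2. Overview of Floquet theory and localization

### 2.1. The index as a winding number

We refer to [Te, Ch. 7] for periodic Jacobi operators. The $k$-th gap of $H(t)$ is the interval $(E_k,E_{k+1})$ of the ring with $\xi=k\pi \bmod 2\pi$. The next lemma is proved in Appendix A.1.

**Lemma 2.1.** *For large $L$, almost surely all gaps of $H(t)$ are open for all $t$.*

For $E$ in a gap, let $U$ be the solution of $(H-E)U=0$ that decays at $+\infty$. The Weyl function
$$m_x=\frac{U_x}{J_{x-1}U_{x-1}}\in\mathbb R\cup\{\infty\}$$
is the diagonal Green function at $x$ of the half-line $[x,\infty)$. Its poles are the edge eigenvalues.

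Given a continuous path $t\mapsto E(t)$ in the $k$-th gap, the *flux* $\Phi_p$ is the signed number of passages of $m_{p+1}$ through $\infty$. We use the bulk-edge correspondence [Ha, EG] in this form: over a full cycle,
$$\mathrm{Ch}_k=\pm\Phi_p\quad\text{for every }p. \tag{2.1}$$
The sign is a universal convention, and we take it to be $+$.

Let $[\![\,\cdot\,]\!]$ denote the variation of a quantity between the ends of a path. Since $m_p=(\omega_p+V_p-E-J_p^2m_{p+1})^{-1}$, any path at whose ends all $m_x$ are finite satisfies
$$\Phi_{p-1}-\Phi_p=[\![\mathbf 1_{m_p<0}]\!]. \tag{2.2}$$

### 2.2. Spectral averaging

Let $x\in X\subset\mathbb Z_L$. Let $u$ satisfy $u(x)=1$ and $(H_X-E)u=0$ off $x$. Then $G_X(x,x)^{-1}=\omega_x-\tau$, where $u$ and $\tau$ do not depend on $\omega_x$. Moreover
$$\partial_E\tau=|u|^2,\qquad\partial_t\tau=-v|u|^2,\qquad v=\langle u,\dot Hu\rangle/|u|^2. \tag{2.3}$$
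When $\omega_x=\tau$, the vector $u$ is an eigenvector with velocity $v$. Changing variables from $\omega_x$ to $E$ gives, for the eigenpairs of $H_X$,
$$\mathbb E\sum_k|\psi_k(x)|^2F(E_k,\dot E_k)=\int\mathbb E\big[g(\tau)F(E,v)\big]\,dE. \tag{2.4}$$
Here $F$ may depend on the $\omega_y$ with $y\neq x$.

This implies Wegner's estimate: $H_X$ has an eigenvalue in a given interval $\mathcal J$ with probability at most $C|X||\mathcal J|$. It also implies that for every fixed index $k$,
$$\mathbb P(E_{k+j}-E_k\le\varepsilon)\le(C|X|\varepsilon)^j. \tag{2.5}$$
Indeed, on this event the eigenvalues $a_i$ of $H_{X\setminus x}$ satisfy $a_{k+j-1}-a_k\le\varepsilon$ and $|E_k-a_k|\le\varepsilon$, by interlacing. Insert $1=\sum_x|\psi_k(x)|^2$, apply (2.4) and use induction on $j$.

The *window* at $x$ is $B_x=[x-\ell,x+\ell]$. We write $\tau_x,v_x$ for $\tau,v$ when $X=B_x$. On an arc, $\tau$ is a bounded term plus at most two terms $J^2/(\omega_{x\pm1}-\tau')$, with $\tau'$ of the same type. Hence
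$$\mathbb P(|\tau|>s)\le C/s,\qquad\mathbb P(\tau_x\in\mathcal J)\le C|\mathcal J|^{1/3}. \tag{2.6}$$

### 2.3. Good points

For $x<y\le x+L$, define the *optical length*
$$\Lambda(x,y)=\log|\det(H_{(x,y)}-E)|-\sum_{j=x}^{y-1}\log J_j .$$
The tunneling amplitude through $(x,y)$ has modulus $e^{-\Lambda(x,y)}$. Let $\gamma(z)$ be the Lyapunov exponent of the i.i.d. chain, and $R=\exp(\ell^{2/3})$. We call $z$ *good* if, for all arcs $(x,y)$ and all $p\in(x,y)$,
$$|\Lambda(x,y)-\gamma(z)(y-x)|\le\ell^{1/3}\sqrt{y-x}+\ell^{2/3},\qquad R^{-1}\le|G_{(x,y)}(p,p)|\le R. \tag{2.7}$$
Let $n_x(z)$ be the indicator of $G_{[x,x+\ell]}(x,x)<0$. The next lemma is proved in Appendix A.2.

**Lemma 2.2.** *We have $\gamma\ge c$, and each $z$ is good with probability $1-O(e^{-c\ell^{2/3}})$. At a good point:*

*(a) $\Lambda(x,y')=\Lambda(x,y)+\Lambda(y,y')+O(\ell^{2/3})$ for $x<y<y'$. If $x,y$ are at least $\ell/20$ apart in an arc $I$, then $|G_I(x,y)|\le e^{-c\ell}$.*

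*(b) $E$ lies in a gap of $H(t)$. The numbers $m_x$ and $G_{[x,y]}(x,x)$, $y\ge x+\ell$, are finite, non-zero and of the same sign. Moreover $N(z)=\sum_{x\in\mathbb Z_L}n_x(z)$.*

*(c) If the sites of $X$ are $3\ell$ apart, then $N=N_{X^c}+\sum_{x\in X}\mathbf 1_{\omega_x<\tau_x}$.*

**Lemma 2.3.** *W.o.p., at all grid times, every normalized eigenvector $\psi$ of the ring or of an arc has a center: a site such that $|\psi|\le e^{-c\ell}$ at distance at least $\ell/10$ from it.*

*Proof.* Pick $x$ with $|\psi(x)|^2\ge1/L$. The conditions (2.7) for arcs that avoid $x$ do not involve $\omega_x$. By (2.4), w.o.p. they hold at every eigenvalue having such a weight at $x$. Since $\psi=\psi(x)u$, the Green function bound in (a) applies. ∎

### 2.4. The measure of velocities

**Lemma 2.4.** *The limit (1.1) exists, and $z\mapsto\mu_z$ is Hölder continuous for the bounded Lipschitz metric. For Lipschitz $F$,*
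$$\frac1q\sum_{x=1}^q\mathbb E\big[g(\tau_x)F(v_x)\big]=\int F\,d\mu_z+O(L^{-\infty}). \tag{2.8}$$
*For each $z$, w.o.p. $|N(z)-L\mathcal N(z)|\le\ell\sqrt L/2$. Finally, for $M\ge\ell$,*
$$\int\rho(E,t)\,\mathbb P\big(|N(E,t)-n|\le M\big)\,dE\le CM/L. \tag{2.9}$$

*Proof.* 1. At a good point, the resolvent identity shows that $u,\tau,v$ change by $O(e^{-c\ell})$ when $B_x$ is replaced by a larger arc or by the ring. By (2.6), the jumps of $g$ are harmless. So the left side of (2.8) converges as $\ell\to\infty$, at rate $e^{-c\ell^{2/3}}$. By (2.4), the limit satisfies (1.1).

2. Outside probability $C\ell\varepsilon$, the spectrum of $H_{B_x\setminus x}$ is $\varepsilon$-far from $E$. Then $\tau_x$ and $v_x$ change by $O(\varepsilon)$ when $z$ changes by $\varepsilon^3$. Taking $\ell\approx\log^2(1/\varepsilon)$ gives Hölder continuity.

3. By interlacing, $\mathbb EN=L\mathcal N+O(1)$. Concentration follows from Azuma's inequality.

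4. Apply (2.4) on the ring to the indicator of $|N_{\mathbb Z_L\setminus x}-n|\le10M$, and sum over $x$. The left side is $O(M)$. On the right side, replace $\tau$ by $\tau_x$ and bound the indicator from below by that of $|N_{B_x^c}-n|\le5M$. The latter is independent of $\tau_x$, and (2.9) follows. ∎

Since $\kappa\le C\rho$, the function $\kappa$ is continuous. Assumption (H2) enters only through the next lemma, proved in Appendix A.3. Here $|t-t'|$ is the distance on $\mathbb T$.

**Lemma 2.5.** *For $z=(E,t)$ and $z'=(E',t')$ with $t\ne t'$,*
$$\mathbb P\big(|\tau_x(z)-\tau_x(z')|\le\varepsilon|t-t'|\big)\le C\varepsilon^a .$$

## 3. Proof of Theorem 2 and an example

*Proof of Theorem 2.* 1. In Lemma 2.5, let $z'\to z$ in the direction $(v_0,1)$. By (2.3), $\mathbb P(|v_x-v_0||u|^2<\varepsilon)\le C\varepsilon^a$. The variable $|u|$ is tight as $\ell\to\infty$, so $\mu_z$ has no atom. Hence $\kappa>0$ exactly where $\rho>0$. This proves the first claim.

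2. Suppose that $E$ is at distance less than $\lambda$ from the spectrum of $H_0(t)$. Let $\mathcal N_0$ be the integrated density of states of $H_0(t)$. There are $b_\pm\in(-\lambda,\lambda)$ and $\varepsilon>0$ with $\mathcal N_0(E-b_--\varepsilon)>\mathcal N_0(E-b_++\varepsilon)$.

Fix a long arc $I$, independent of $L$, and resample its sites one at a time. With probability at least $c$, the old values are $\varepsilon$-close to $b_-$ and the new ones to $b_+$. Then $N(z)$ has changed. It can change at a site only if the corresponding $\tau$ lies in $[-\lambda,\lambda]$. Every intermediate configuration has the law of $\omega$. Hence $\sum_{x\in I}\mathbb Eg(\tau)\ge c$ on the ring, uniformly in $L$, and $\rho(z)>0$. ∎

*Proof of Corollary 1.* If $2\lambda<G_j$, the gap stays open along $H_0+s\omega$, $s\in[0,1]$, so the index does not change.

Suppose now that $\sigma=0$. By Theorem 2, $\mathcal N_0$ is constant on $[E_F-\lambda,E_F+\lambda]$ for every $t$. Since $\mathcal N_0(E-\lambda)\le\mathcal N(E)\le\mathcal N_0(E+\lambda)$, this constant is $\nu$. Hence $\nu=j/q$ for some $j$ with $G_j\ge2\lambda$. Theorem 1 concludes. ∎

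The Rice–Mele pump has $J_x=1+(-1)^xa\cos t$ and $V_x=(-1)^xb\sin t$, with $0<a<1$ and $b>0$. It satisfies (H2), and $G_1=2\min(2a,b)$. At half filling, its index is $\pm1$ for $\lambda<\min(2a,b)$ and of size $\sqrt L$ for $\lambda>\min(2a,b)$.

For the parameters $a=0.5$, $b=2.3$ of [HBSH, LP], the threshold is thus $2\lambda=2$. The simulations see a breakdown near $2\lambda\approx3$, presumably because $\rho$ is very small in between.

## 4. Reduction to a sum over crossings

Fix a finitely supported sequence $f_j\in[-1,1]$. By the Cramér–Wold device, it suffices to show that $L^{-1/2}\sum_jf_j\mathrm{Ch}_{n+j}$ converges to a centered Gaussian of variance $\sigma^2\sum_jf_j^2$.

### 4.1. Crossings

The eigenvalues $a_{x,j}(t)$ of $H_{B_x}(t)$ are simple, hence smooth. Let $w_{x,j}(t)$ be the squared value at $x$ of the normalized eigenvector.

A *crossing* $\alpha$ from $x$ to $y$, where $d(x,y)\ge D'$, consists of two indices $j,j'$ and a point $(E,t)$ such that
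$$a_{x,j}(t)=a_{y,j'}(t)=E,\qquad\dot a_{x,j}(t)>\dot a_{y,j'}(t).$$
We attach the following data to it.

- Its *weight* is $w_\alpha=w_{x,j}(t)w_{y,j'}(t)$. It is *heavy* if $w_\alpha\ge L^{-10}$.
- Its *grid point* $z_\alpha$ is obtained by rounding down both coordinates of $(E-2\Gamma h,t)$.
- Its *level* is $N(z_\alpha)+1$. We set $\theta_z=f_{N(z)+1-n}$ and $\theta_\alpha=\theta_{z_\alpha}$. The crossing is *relevant* if $\theta_\alpha\ne0$.

A *mark* is a single eigenvalue $a_{x,j}(t_i)$ at a grid time, with weight $w_{x,j}(t_i)$. The same terminology applies to marks.

Let $W_z(x,y)$ be the total weight of the crossings from $x$ to $y$ with grid point $z$. It depends only on the disorder in $B_x\cup B_y$. Let $K^+$ be the total weight of all relevant crossings.

Crossings of positive weight solve $(\tau_x,\tau_y)(z)=(\omega_x,\omega_y)$. By (2.3), the Jacobian of this map has modulus $|v_x-v_y|/w_\alpha$. The area formula gives
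$$\mathbb E\sum_{\alpha:\,x\to y}w_\alpha F(E,t)=\iint\mathbb E\big[g(\tau_x)g(\tau_y)(v_x-v_y)_+F(E,t)\big]\,dE\,dt, \tag{4.1}$$
where $F$ may depend on the disorder off $\{x,y\}$. By Sard's theorem, almost surely two such curves are never tangent at a point of positive weight.

**Lemma 4.1.** *Almost surely there are at most $\ell^C$ crossings from $x$ to $y$. W.o.p., the relevant crossings in any time interval of length $1/L$ have total weight at most $\ell^C$, and so do the relevant marks at any grid time. In particular $K^+\le\ell^CL$ w.o.p.*

*Proof.* 1. The resultant of the characteristic polynomials of the two windows is a trigonometric polynomial of degree $O(\ell^2)$. Almost surely it does not vanish at $t=0$. This gives the first claim. Hence the crossings that are not heavy have total weight $O(L^{-7})$.

2. Consider a heavy crossing or mark with energy $E$, in the step starting at $t_i$. Its eigenvector solves the eigenvalue equation of $H_{B_x}(t_i)$ up to $\Gamma h$. So $H_{B_x}(t_i)$ has an eigenvalue within $L^{-10}$ of $E$ whose weight is at least $L^{-11}$. By Lemma 2.3, the corresponding eigenvector is a quasimode of the ring. In the relevant case, it follows that $E$ is within $3L^{-10}$ of some $E_k(t_i)$ with $|k-n|\le C$.

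3. During a time $1/L$, these energies stay in boundedly many intervals of length $C/L$. By Wegner's estimate, independence of disjoint windows and Chernoff's bound, w.o.p. at most $\ell^C$ windows have an eigenvalue in any such interval at a grid time. ∎

### 4.2. The index as a sum over jumps

Set $\delta=L^{-4}$. For $x<y<x+L$, set
$$\Delta_z(x,y)=\Lambda(y,x+L)-\Lambda(x,y).$$

**Lemma 4.2.** *With probability $1-O(1/L)$, all grid points are good, the conclusion of Lemma 2.3 holds, and:*

- **(G1)** *$E_{k+2}(t)-E_k(t)\ge\delta$ for all $k$ and $t$.*
- **(G2)** *$E_{k+1}-E_k\ge h^2$ for all $k$, at grid times.*
- **(G3)** *At grid times, no three disjoint arcs of length at most $7\ell$ have eigenvalues within $Lh$ of a common energy.*
- **(G4)** *At grid times, if two disjoint windows have eigenvalues within $Lh$ of each other, each of these is $h^{1/4}$-far from the other eigenvalues of its window.*
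- **(G5)** *Heavy crossings have relative velocity at least $h^{1/2}$.*
- **(G6)** *At grid points, if the Schur complement $\mathcal M$ of $H-E$ on $\{x,y\}$ has norm at most $L^3h$, then $|\Delta_z(x,y)|\ge h^{1/2}$.*

*Proof.* For (G1), apply (2.5) on a time net of mesh $\delta$. The failure probability is at most $C\delta^{-1}L(L\delta)^2=C/L$. Properties (G2)–(G4) follow from (2.5), Wegner's estimate and independence. Property (G5) follows from (4.1).

For (G6), view $\Delta$ as a function of one $\omega_p$, $p\ne x,y$. It equals $\pm\log|\omega_p-\tau|$ plus a constant. By (2.6), $\mathbb P(|\Delta|<h^{1/2})\le Ch^{1/4}$. The diagonal entries of $\mathcal M$ are $\omega_x$ and $\omega_y$, shifted by quantities which, like $\Delta$, depend on neither. So the failure probability is at most $Ch^{-2}L^2(L^3h)^2h^{1/4}$. ∎

Fix a relevant level $k$ and use the ring with $\xi=k\pi$. A step is *narrow* if $E_{k+1}(t_i)-E_k(t_i)\le20\Gamma h$, and *wide* otherwise. By (2.5), the expected number of narrow steps is $O(L)$.

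During a narrow step, the span of $\psi_k,\psi_{k+1}$ moves by $O(h/\delta)$, because of (G1). Suppose that their centers at $t_i$ are more than $10\ell$ apart. Then at $t_{i+1}$ one of the two eigenvectors is centered near each of these sites. We call the step a *jump* if they have exchanged positions.

**Proposition 4.3.** *With probability tending to $1$,*
$$\mathrm{Ch}_k=\sum_{\rm jumps}\Big(\frac{y-x}L-\mathbf 1_{\Delta_z(x,y)<0}\Big)+O(\ell^C).$$
*For each jump, $x<y<x+L$ are suitable sites within $\ell$ of the centers of $\psi_k(t_i)$ and $\psi_{k+1}(t_i)$ respectively. The point $z$ is arbitrary within $O(h)$ of $(E_k(t_i),t_i)$.*

*Proof.* Let $\zeta$ be uniform in $[1/4,3/4]$ and independent of $\omega$. We use the path $E(t)=(1-\zeta)E_k(t)+\zeta E_{k+1}(t)$. By (G2) and Fubini's theorem, we may assume that all the points $(E(t_i),t_i)$ are good.

Let $\Phi_p$ now denote the flux during one step. By (2.1), $\mathrm{Ch}_k$ is the sum over steps of $L^{-1}\sum_p\Phi_p$. By (2.2) and Lemma 2.2(b),
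$$\Phi_{p'}-\Phi_p=[\![N_{[p'+1,p+\ell]}]\!]-[\![N_{[p+1,p+\ell]}]\!],\qquad p'<p<p'+L-\ell. \tag{4.2}$$
By (G1) and interlacing, each bracket is at most $4$ in modulus. So $|\Phi_p|\le8$ for all $p$, as soon as one flux vanishes.

1. *Active sites.* Call $p$ *active* in a step if some arc $I\subset[p-3\ell,p+3\ell]$ has, at time $t_i$, an eigenvalue within $200\Gamma h$ of $E(t_i)$. We claim that this has probability at most $\ell^Ch$.

Fix $I$ and $\varepsilon\ge h$. Consider the event that $E_{k+1}-E_k\le\varepsilon$ and that $H_I$ has an eigenvalue within $C\varepsilon$ of $E_k$. There are two cases.

- Both $\psi_k$ and $\psi_{k+1}$ are centered within $\ell$ of $I$. Then the $2\ell$-neighborhood of $I$ has two eigenvalues within $C\varepsilon$ of each other. By (2.5), this has probability at most $\ell^C\varepsilon$.
- One of them is a quasimode of $H_{I^c}$. By interlacing, one of the eigenvalues of $H_{I^c}$ with index in $[k-|I|,k+1]$ is within $C\varepsilon$ of $E_k$. These are independent of $H_I$, so Wegner's estimate gives probability at most $\ell^C\varepsilon$.

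When the gap is comparable to $\varepsilon$, the probability over $\zeta$ that $I$ makes $p$ active is at most $C\ell h/\varepsilon$. Summing over dyadic $\varepsilon\ge h$ and over $I$ proves the claim.

We will use the following consequence of Lemma 2.3. Suppose that an arc ends at an inactive site $p$ (up to one unit), or at $p+\ell$. At times $t_i$ and $t_{i+1}$, its eigenvectors with energy within $100\Gamma h$ of $E(t_i)$ are centered more than $\ell$ away from that end.

2. *Wide steps.* Inactive sites exist by (G3); let $p$ be one. If $U_p$ vanishes during the step, then $H_{(p,p+L)}(t_i)$ has an eigenvalue within $2\Gamma h$ of $E(t_i)$. Its eigenvector is a quasimode of the ring. But $E(t_i)$ is $5\Gamma h$-far from the spectrum of the ring. Hence $\Phi_p=0$.

3. *Narrow steps: reduction to two sites.* Choose $x,y$ to maximize $|\det\Psi|$, where $\Psi$ is the $2\times2$ matrix of the values of $\psi_k(t_i),\psi_{k+1}(t_i)$ at $x,y$. The squared minors sum to $1$, so $\|\Psi^{-1}\|\le L$. Each of $x,y$ is within $\ell/10$ of a center. If the centers are far apart, we label the sites as in the statement.

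Let $u$ be a normalized eigenvector of $H_{(x,y)}\oplus H_{(y,x+L)}$ with eigenvalue $E'$. Suppose that $\varepsilon=\max(|E'-E_k|,|E'-E_{k+1}|)\le\delta/4$. The vector $(H-E')u$ is supported on $\{x,y\}$. Pairing it with $\psi_k$ and $\psi_{k+1}$ shows that its norm is at most $2L\varepsilon$. By (G1), the component $u_\perp$ orthogonal to these two vectors has norm at most $4L\varepsilon/\delta$. Since $u$ vanishes at $x$ and $y$, the other component has norm at most $L|u_\perp|$. Therefore $\varepsilon\ge\delta/(8L^2)$.

So both arcs have resolvents $O(L^6)$ within $O(h)$ of $(E(t_i),t_i)$. There, $\Delta_z(x,y)$ varies by $O(L^7h)$. At a nearby grid point,
$$\mathcal M^{-1}=\Psi\,{\rm diag}(E_k-E,\ E_{k+1}-E)^{-1}\,\Psi^\top+O(1/\delta),$$
so $\|\mathcal M\|\le CL^2h$. By (G6), $\Delta$ has a constant sign in this region.

4. *Narrow steps: the direction of tunneling.* Assume that $\Delta>0$; otherwise exchange the roles of the two arcs. Suppose that $U_y=0$ at some time of the step. Then $U_{y+L}=0$ as well. Solving the equation forwards from $y$ and backwards from $y+L$ gives
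$$J_y|U_{y+1}|\,e^{\Lambda(y,x+L)}=|U_{x+L}|=J_y|U_{y+L+1}|\,e^{\Lambda(x,y)} .$$
The Floquet multiplier of $U$ then has modulus $e^\Delta>1$, although $U$ decays. Hence $\Phi_y=0$.

Let $p\in(y,x+L)$ be inactive. It is more than $2\ell$ away from $x$ and $y$. An eigenvector of $H_{[y+1,p+\ell]}$ with energy near $E(t_i)$ would be a quasimode of $H_{(y,x+L)}$, which Step 3 excludes. So (4.2) gives $\Phi_p=0$.

Thus the flux vanishes at the inactive sites of the optically longer arc. That arc has length at least $L/3$ by (2.7), so it contains inactive sites by (G3).

5. *Narrow steps: the other arc.* If the centers are within $10\ell$, the other arc has $O(\ell)$ sites. Otherwise let $p'\in(x,y)$ and $p\in(y,x+L)$ be inactive. At both ends of the step, $H_{[p'+1,p+\ell]}$ has exactly one eigenvalue within $100\Gamma h$ of $E(t_i)$. It is $e^{-c\ell}$-close to the ring eigenvalue whose eigenvector is centered near $y$. By (G2) and (4.2), $\Phi_{p'}-\Phi_p$ is $1$ for a jump and $0$ otherwise.

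6. We average over $p$ and sum over steps. Each narrow step makes an error $O(\ell/L)$, and each active site an error $O(1/L)$. The expected total is $O(\ell^C)$. ∎

### 4.3. From jumps to crossings

**Lemma 4.4.** *On the event of Lemma 4.2, every heavy crossing of level $k$ occurs during a jump of level $k$. Its sites $x,y$ are within $\ell$ of the centers of $\psi_k(t_i),\psi_{k+1}(t_i)$ respectively. If the centers of a jump are at least $D'+2\ell$ apart, these crossings have total weight $1+O(L^{-7})$.*

*Proof.* 1. Consider a heavy crossing. By (G4), its two eigenvectors and velocities vary by $O(h^{3/4})$ during the step. By Lemma 2.3, the eigenvectors are disjointly supported quasimodes of the ring at $t_i$ and $t_{i+1}$. By (G1) and (G2), they are $e^{-c\ell}$-close to two consecutive eigenvectors of the ring, and the lower index is the level. By (G5), the two curves meet only once in the step and exchange their order. So the step is a jump, and
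$$w_\alpha=|\psi_k(x,t_i)\psi_{k+1}(y,t_i)|^2+O(h^{3/4}).$$
For given $x,y$, step and level, there is at most one such crossing.

2. Conversely, take a jump and sites with $|\psi_k(x)\psi_{k+1}(y)|^2\ge2L^{-10}$. Then $\psi_k,\psi_{k+1}$ are quasimodes of $H_{B_x},H_{B_y}$. By (G4) they are close to eigenvectors of these windows. By (G2), the two eigenvalue curves exchange their order during the step, which produces a heavy crossing. Summing over $x,y$ gives the total weight. ∎

Let $\chi$ equal $1$ on $(-\infty,-1]$, $0$ on $[1,\infty)$, and be affine in between. Write $\Delta_\alpha=\Delta_{z_\alpha}(x,y)$. Let $K_{\rm tie}$ be the total weight of the relevant crossings with $|\Delta_\alpha|\le r$.

At a good point, moving $x$ or $y$ by $O(\ell)$ changes $\Delta$ by $O(\ell)$. Jumps shorter than $2D'$ contribute $O(D'/L)$ each. Hence, with probability tending to $1$,
$$\sum_jf_j\mathrm{Ch}_{n+j}=\sum_\alpha w_\alpha\theta_\alpha\Big(\frac{y-x}L-\chi(\Delta_\alpha/r)\Big)+O(K_{\rm tie}+\ell^C). \tag{4.3}$$

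## 5. Two properties of the counting function

### 5.1. Exchanging pieces of the sample

The *collars* of an arc are the two adjacent arcs of length $\ell^2$.

**Lemma 5.1.** *Let $I,I'$ be arcs of length at least $\ell$ that are translates by a multiple of $q$, at distance more than $2\ell^2+\ell$. Let $\omega^*$ be obtained from $\omega$ by exchanging their contents. Fix $m$ and points $z_1,\dots,z_m$, and set $\mathbf N=(N(z_1),\dots,N(z_m))$. If $|F|\le1$ and $F(\omega,\cdot)$ does not depend on the disorder in the four collars, then*
$$\mathbb EF\big(\omega,\mathbf N(\omega)\big)=\mathbb EF\big(\omega^*,\mathbf N(\omega)\big)+O(L^{-\infty}).$$

*Proof.* By Lemma 2.2(b), we may replace $\mathbf N$ by $\sum_x\mathbf n_x$, where $\mathbf n_x=(n_x(z_j))_j$ depends only on the disorder in $[x,x+\ell]$. Condition on the disorder outside the collars. Since $\omega^*$ has the law of $\omega$, it suffices to compare the conditional laws of this sum for $\omega$ and $\omega^*$. It takes at most $(L+1)^m$ values, so it suffices to compare the characteristic functions, uniformly in the frequency $\vartheta$.

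Cut each collar into $\ell$ blocks of length $\ell$. The quantity $\exp(i\vartheta\cdot\sum_{x\in{\rm block}}\mathbf n_x)$ depends on the contents of that block and the next. View it as the kernel of an operator $\mathcal T$ on $L^2(g^{\otimes\ell})$. The kernel has modulus $1$, so $\mathcal T$ has Hilbert–Schmidt norm $1$. Its two largest singular values therefore satisfy $s_1s_2\le1/2$. For $\mathcal S=\mathcal T^{\ell-1}$, this gives
$$\|\mathcal S\wedge\mathcal S\|\le2^{1-\ell}.$$

The characteristic function is a phase that is invariant under the exchange, times one factor of modulus at most $1$ per collar. The two left collars contribute $\langle u,\mathcal Sv\rangle\langle u',\mathcal Sv'\rangle$. Here the unit vectors $u,u'$ depend on the outside, while $v,v'$ depend on the contents of $I,I'$. The exchange swaps $v$ and $v'$, and
$$\big|\langle u,\mathcal Sv\rangle\langle u',\mathcal Sv'\rangle-\langle u,\mathcal Sv'\rangle\langle u',\mathcal Sv\rangle\big|\le\|\mathcal S\wedge\mathcal S\|=O(L^{-\infty}).$$
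The right collars are treated in the same way. ∎

Set
$$Z(x,y)=\sum_zW_z(x,y)\,\theta_z,\qquad Z^+(x,y)=\sum_zW_z(x,y)\,\mathbf 1_{\theta_z\ne0}.$$
A *configuration* is a list of $p$ pairs $(x_j,y_j)$ with $d(x_j,y_j)\ge D'$. Group its $2p$ entries into *clusters* by linking those at distance at most $D$. Two configurations have the same *shape* if they have the same grouping and differ by translating each cluster by a multiple of $q$.

**Lemma 5.2.** *For fixed $p$, up to $O(L^{-\infty})$, the expectations $\mathbb E\prod_jZ(x_j,y_j)$ and $\mathbb E\prod_jZ^+(x_j,y_j)$ depend only on the shape.*

*Proof.* Expand the sums over grid points. Lemma 5.1 moves the $\ell$-neighborhood of a cluster to any place far from all clusters. Two configurations with the same shape are connected by such moves, through a third one that is far from both. ∎

### 5.2. Anti-concentration

**Lemma 5.3.** *Fix $m$. Let $z,z_1,\dots,z_m$ be grid points with times $t,t_1',\dots,t_m'$, and assume that $\rho(z)\ge\rho_0$. Set $\eta=\min(1,|t-t_1'|,\dots,|t-t_m'|)$. Let $Y$ be a union of boundedly many windows. Let $\omega'$ be obtained by resampling $\omega$ on $Y$, and let $N'$ be its counting function.*

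*Let $0\le F\le L^C$ be a function of $\omega|_Y$, $\omega'|_Y$ and the $N(z_j),N'(z_j)$. Then for all $k$, up to $O(L^{-\infty})$,*
$$\mathbb E\big[F\,\mathbf 1_{N(z)=k}\big]\le\frac{L^{o(1)}\,\mathbb EF}{\sqrt{1+L\eta}},\qquad\Big|\mathbb E\big[F\,(\mathbf 1_{N(z)=k}-\mathbf 1_{N'(z)=k})\big]\Big|\le\frac{L^{o(1)}\,\mathbb EF}{1+L\eta}.$$

*Proof.* By (2.8), some residue class modulo $q$ has $\mathbb P(|\tau_x(z)|\le\lambda)\ge c\rho_0$. Choose a set $X$ of $cL/\ell$ sites in this class, $3\ell$ away from each other and from $Y$. Let $\varepsilon=\rho_0^{C}$ with $C$ large. Call $x\in X$ a *switch* if the interval of radius $\varepsilon\eta$ around $\tau_x(z)$ lies in $[-\lambda,\lambda]$, contains $\omega_x$, and contains no $\tau_x(z_j)$.

These events are independent. By (2.6) and Lemma 2.5, each has probability at least $c\rho_0\varepsilon\eta$. The expected number $M$ of switches is thus at least $L^{1-o(1)}\eta$. If $M<\ell$, the claims are trivial. Otherwise there are w.o.p. at least $M/2$ switches.

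Replace all counts by the formula in Lemma 2.2(c). Condition on the set of switches and on the disorder at all other sites. This determines $F$. Moreover $N(z)=N_0+\Sigma$ and $N'(z)=N_0'+\Sigma$, where $N_0,N_0'$ are determined and $|N_0-N_0'|\le|Y|$. The variable $\Sigma$ is a sum of at least $M/2$ independent Bernoulli variables with parameters in $[c,1-c]$. By Fourier inversion, its point masses are $O(M^{-1/2})$, and consecutive ones differ by $O(M^{-1})$. ∎

## 6. Statistics of the relevant crossings

The *zone* $\mathcal Z$ is the set of grid points with $\rho\ge\rho_0$ and $|\mathcal N-n/L|\le\ell L^{-1/2}$. It contains at most $h^{-1}L^{-1/2+o(1)}$ points at each grid time. W.o.p., it contains every grid point with $\theta_z\ne0$ and $\rho(z)\ge\rho_0$.

We will use the following remark: if a polynomially bounded variable $X$ satisfies $|X|\le\ell^C$ w.o.p. and $\mathbb E|X|\le\ell^C\rho_0$, then all moments of $|X|$ tend to $0$.

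Let $\widehat B_x=[x-2D,x+2D]$. A crossing at $(E,t)$ is *regular* if:

- $\rho(z_\alpha)\ge\rho_0$ and $d(x,y)\ge2D'$;
- its relative velocity is at least $L^{-1/5}$;
- $H_{\widehat B_x\setminus x}(t)$ and $H_{\widehat B_y\setminus y}(t)$ have no eigenvalue within $L^{-1/5}$ of $E$.

**Lemma 6.1.** *The relevant crossings that are not regular have expected total weight at most $\ell^C\rho_0L$.*

*Proof.* By (2.5), w.o.p. no interval of length $O(h)$ contains $\ell$ eigenvalues of the ring. So a relevant crossing satisfies $|N_X(E,t)-n|\le\ell^C$, where $X=(\widehat B_x\cup\widehat B_y)^c$. This condition is independent of the other factors in (4.1).

If $d(x,y)\ge2D'$, those factors, restricted to a failure of regularity, have expectation at most $\ell^C\rho_0\,\rho(E,t)+O(L^{-\infty})$. This follows from (2.8) and Wegner's estimate. For the $\ell^CL$ remaining pairs, the bound is $C\rho(E,t)+O(L^{-\infty})$. We conclude with (2.9). ∎

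### 6.1. A law of large numbers

**Lemma 6.2.** *Let $K=\sum_\alpha w_\alpha\theta_\alpha^2$. Then $K/L\to12\sigma^2\sum_jf_j^2$ in $L^m(\mathbb P)$ for every $m<\infty$.*

*Proof.* We compare crossings with marks, because the marks of a given level have total weight close to $1$.

1. For $z\in\mathcal Z$, let $X_z$ and $Y_z$ be the total weights of the crossings and of the marks with grid point $z$. By (4.1), (2.4) and Lemma 2.4,
$$\mathbb EX_z=L^2h^2\big(\rho\kappa(z)+O(\ell^C/L)\big),\qquad\mathbb EY_z=Lh\big(\rho(z)+O(1/L)\big).$$
Hence $b_z=\mathbb EX_z/\mathbb EY_z$ equals $Lh(\kappa(z)+o(1))$, uniformly on $\mathcal Z$. Also $\sum_{\mathcal Z}\mathbb EX_z\le L^{3/2+o(1)}$.

2. We claim that
$$\mathbb E\Big(\sum_{z\in\mathcal Z}(X_z-b_zY_z)\,\theta_z^2\Big)^2\le L^{1.9+o(1)}. \tag{6.1}$$
By Lemma 4.1, the pairs $z,z'$ at time distance less than $L^{-0.1}$ contribute at most $\ell^CL^{1.9}$. For the other pairs, expand $X_z$ and $Y_z$ into terms that depend on two windows and on one window respectively.

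Consider first the products of two terms with overlapping windows. Without the factors $\theta^2$, their expected total is at most $L^{3/2+o(1)}\cdot\ell^CL$. Two applications of Lemma 5.3 gain $L^{-0.95+o(1)}$. So they contribute at most $L^{1.55+o(1)}$.

For products with disjoint windows, recompute $\theta_z^2\theta_{z'}^2$ after resampling those windows. We do this one factor at a time, using both bounds of Lemma 5.3. The total error is at most $L^{3+o(1)}L^{-0.9}L^{-0.5}$. The expectation of each product now factorizes.

Restoring the overlapping terms in factorized form costs $L^{1.55+o(1)}$ again. What remains is
$$\sum_{z,z'}\mathbb E[\theta_z^2\theta_{z'}^2]\ \mathbb E[X_z-b_zY_z]\ \mathbb E[X_{z'}-b_{z'}Y_{z'}]=0 .$$
This proves (6.1).

3. Fix a grid time $t$. By (2.5), with probability $1-O(1/L)$ all spacings of the ring and of the windows exceed $h^{1/2}$. By Lemma 2.3, the heavy marks of level $k$ then have energy $E_k+O(e^{-c\ell})$ and total weight $1+o(1)$. Since $\kappa=o(1)$ where $\rho<\rho_0$,
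$$\frac1{Lh}\sum_{E:\,z=(E,t)\in\mathcal Z}b_zY_z\theta_z^2=\sum_jf_j^2\,\kappa(E_{n+j}(t),t)+o(1)=\sum_jf_j^2\,\kappa(E_F(t),t)+o(1).$$
The last equality uses the concentration of $N$ and the continuity of $\kappa$. The left side is at most $\ell^C$ w.o.p., so the convergence holds in every $L^m$, uniformly in $t$. Sum over $t$ and use (6.1), Lemma 6.1 and the remark above. ∎

### 6.2. Parallel crossings

For crossings $\alpha:x\to y$ and $\alpha':x'\to y'$, set $\epsilon(\alpha,\alpha')=1$ if $d(x,x'),d(y,y')\le D$. Set $\epsilon(\alpha,\alpha')=-1$ if $d(x,y'),d(y,x')\le D$, and $\epsilon(\alpha,\alpha')=0$ otherwise. Define
$$Q=\sum_{\alpha,\alpha'}\epsilon(\alpha,\alpha')\,w_\alpha\theta_\alpha\,w_{\alpha'}\theta_{\alpha'} .$$

**Lemma 6.3.** *$Q/L\to12\sigma^2\sum_jf_j^2$ in $L^m(\mathbb P)$ for every $m<\infty$.*

*Proof.* For each $\alpha$, at most $\ell^C$ crossings $\alpha'$ have $\epsilon\ne0$. So $|Q|\le\ell^CL$ w.o.p., and it suffices to show that $\mathbb E|Q-K|\le\ell^C\rho_0L$.

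By Lemma 6.1, the pairs that contain an irregular crossing are negligible, as are those containing a crossing that is not heavy. By Lemma 5.3, regular pairs at time distance more than $L^{-0.9}$ have expected weight at most $L^{-0.05+o(1)}\mathbb EK^+$.

We may now work on the event of Lemma 4.2. Let $\alpha$ be regular, heavy and relevant. Let $\alpha'$ be heavy and relevant, with $\epsilon(\alpha,\alpha')\ne0$, at time distance at most $L^{-0.9}$. By concentration of $N$ and Hölder continuity of $\rho$, their energies differ by at most $L^{-1/2+o(1)}$.

By regularity and interlacing, each of $H_{\widehat B_x}$ and $H_{\widehat B_y}$ has a single eigenvalue within $L^{-1/5}/2$ of these energies. Call them $\hat a(t)$ and $\hat b(t)$. Their second derivatives are $O(L^{1/5})$. In the step of $\alpha$, their velocities agree with those of $\alpha$ up to $O(h^{3/4})$. Hence $\hat a-\hat b$ is increasing on the whole time range considered.

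At the ends of their respective steps, the curves of $\alpha$ and of $\alpha'$ agree with $\hat a,\hat b$ up to $e^{-c\ell}$. By (G2), $\hat a-\hat b$ changes sign in both steps. So the steps coincide, and $\alpha,\alpha'$ belong to the same jump. By Lemma 4.4, the sum of $\epsilon\,w_{\alpha'}\theta_{\alpha'}$ over such $\alpha'$ is $\theta_\alpha+O(L^{-7})$. ∎

### 6.3. The graph of crossings

Define the symmetric $L\times L$ matrix
$$A_{xy}=\sum_{d(x,x')\le D',\ d(y,y')\le D'}\big(Z^+(x',y')+Z^+(y',x')\big).$$
Its entries are at most $\ell^C$. So its Hilbert–Schmidt norm satisfies $\|A\|_2^2\le\ell^CK^+\le\ell^CL$ w.o.p. The operator norm is smaller:

**Lemma 6.4.** *$\mathbb E\|A\|^2\le\ell^C\rho_0L$.*

*Proof.* 1. By Lemma 6.1, the crossings outside $\mathcal Z$ obey this bound even in Hilbert–Schmidt norm. Let $A'$ be the contribution of the others. Then $\|A'\|^4\le\operatorname{Tr}A'^4$. Bounding one factor by $\ell^C$, this trace is at most $\ell^C$ times the total weight of the following triples of relevant crossings in $\mathcal Z$: the crossing $\alpha_0$ joins $x$ and $y$, $\alpha_1$ has a site within $2D'$ of $x$, and $\alpha_2$ has a site within $2D'$ of $y$.

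2. Apply Lemma 5.3 to $\alpha_2$, then to $\alpha_1$, then to $\alpha_0$. This replaces the three relevance conditions by the factor
$$L^{-1/2+o(1)}(1+L\eta_1)^{-1/2}(1+L\eta_2)^{-1/2},$$
where $\eta_j$ is the time distance from $\alpha_j$ to the crossings with smaller subscript.

Let $T_x$ be the union of the steps at whose start some window centered within $2D'$ of $x$ has an eigenvalue within $Ch$ of $\mathcal Z$. By Wegner's estimate, $\mathbb E|T_x|\le L^{-1/2+o(1)}$.

3. We sum over $\alpha_2$, which occurs during $T_y$. At most $\ell^C$ choices have their other site within $5D'$ of a site of $\alpha_0$ or $\alpha_1$. For the remaining choices, the other window is independent of everything used so far. In expectation, it yields at most $\ell^Ch$ crossings per step. The sum is therefore at most
$$\ell^C+\ell^C\int_0^{|T_y|}\frac{L\,ds}{\sqrt{Ls}}\le\ell^C\sqrt{1+L|T_y|}.$$
In the same way, the sum over $\alpha_1$ gives $\ell^C\sqrt{1+L|T_x|}$.

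4. By Wegner's estimate, two given windows have a crossing in $\mathcal Z$ with probability at most $L^{-1/2+o(1)}$. If $d(x,y)>10D'$, then $T_x$ and $T_y$ are independent. By Cauchy–Schwarz, these pairs contribute at most
$$L^{-1/2+o(1)}\cdot L^2\cdot L^{-1/4}\cdot L^{1/2}=L^{7/4+o(1)}.$$
The $\ell^CL$ other pairs contribute at most $L^{3/2+o(1)}$. Hence $\mathbb E\|A'\|^2\le L^{7/8+o(1)}$. ∎

## 7. Proof of Theorem 1

For $x<y<x+L$ with $d(x,y)\ge D'$, set
$$s(x,y)=\frac{y-x}L-\chi\Big(\frac{L-2(y-x)}r\Big),\qquad e_z(x,y)=\chi\Big(\frac{L-2(y-x)}r\Big)-\chi\Big(\frac{\Delta_z(x,y)}r\Big).$$
Set $s=0$ when $d(x,y)<D'$. Both kernels are antisymmetric on $\mathbb Z_L^2$. The kernel $s$ is the signed length of the shorter arc divided by $L$, smoothed at the antipode. With
$$S=\sum_{x,y}Z(x,y)\,s(x,y),\qquad\mathcal E=\sum_{z,x,y}W_z(x,y)\,\theta_z\,e_z(x,y),$$
formula (4.3) reads
$$\sum_jf_j\mathrm{Ch}_{n+j}=S+\mathcal E+O(K_{\rm tie}+\ell^C). \tag{7.1}$$

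### 7.1. Antipodal crossings

Optical lengths fluctuate at scale $\sqrt L$. So about $\sqrt L$ jumps may take the longer arc, and we need a cancellation among them.

**Lemma 7.1.** *$\mathbb EK_{\rm tie}\le\ell^Cr$ and $\mathbb E\mathcal E^2=o(L)$.*

*Proof.* When we apply Lemma 5.1, we replace $\Delta$ by the signed sum of the optical lengths of the pieces lying outside $I$, $I'$ and their collars. By Lemma 2.2(a) and (2.7), this changes $\Delta$ by at most $\ell^C$ at good points.

1. Let $y'\equiv y \bmod q$ be at distance at least $D'$ from $x$ and $y$. Exchanging the windows at $y$ and $y'$ gives
$$\mathbb E\big[W_z(x,y)\mathbf 1_{\theta_z\ne0}\mathbf 1_{|\Delta_z(x,y)|\le r}\big]\le\mathbb E\big[W_z(x,y')\mathbf 1_{\theta_z\ne0}\mathbf 1_{|\Delta_z(x,y)|\le2r}\big]+O(L^{-\infty}).$$
At a good point, $\Delta_z(x,y)$ decreases linearly in $y$ at scales larger than $C\ell$. So only $O(r)$ sites $y$ satisfy $|\Delta_z(x,y)|\le2r$. Averaging over $y'$ and summing over $z,x,y$ gives $\mathbb EK_{\rm tie}\le CrL^{-1}\mathbb EK^++O(L^{-\infty})$.

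2. By (2.7), at good points $e_z(x,y)$ vanishes unless $|y-x-L/2|\le\beta L$, where $\beta=C\ell L^{-1/2}$. We expand $\mathcal E^2$ over configurations of two such pairs. They have two, three or four clusters. By Lemma 5.2, the antipodal conditions reduce their expected weight by a factor $C\beta$, $C\beta^2$ and $C\beta^2$ respectively. The three expected weights are thus at most
$$\beta\,\ell^C\,\mathbb EK^+=o(L),\qquad C\beta^2\,\mathbb E|A\mathbf 1|^2\le C\beta^2L\,\mathbb E\|A\|^2=o(L),\qquad C\beta^2\,\mathbb E(K^+)^2\le\ell^CL .$$

3. It remains to treat four clusters. Let $(x,y)$ be the first pair. Let $\bar x\equiv y$ and $\bar y\equiv x$ modulo $q$ lie in the period cells of $x$ and $y$ respectively. The involution $(x,y)\mapsto(\bar y,\bar x)$ preserves our set of configurations, provided that distances are measured between period cells. This convention does not affect Step 2.

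Exchange the $2\ell$-neighborhoods of the two cells. This turns $W_z(x,y)$ into $W_z(\bar y,\bar x)$. On the other hand, $e_z(\bar y,\bar x)=-e_z(x,y)+O(\ell^C/r)$. By Lemma 5.1, the terms cancel in pairs, up to $O(\ell^C/r)$ times their weight. Their total is $O(\ell^CL/r)=o(L)$. ∎

### 7.2. Moments

Fix $p$ and expand $\mathbb ES^p$ over configurations. A configuration defines a multigraph $\mathcal G$ with the clusters as vertices and the $p$ pairs as edges. It has no loop, because $D'\gg D$. By Lemma 5.2, we may replace $\prod_js(x_j,y_j)$ by its average $\bar s$ over all configurations of the same shape.

1. If $\mathcal G$ has $k$ leaves, then
$$|\bar s|\le(\ell^C/L)^{k/2}. \tag{7.2}$$
To see this, translate the clusters independently and uniformly. The result is a configuration of the same shape with probability $1-O(\ell^C/L)$. Write the separation constraint as $\prod_{u<v}(1-\iota_{uv})$, where $\iota_{uv}$ indicates that the clusters $u,v$ are within $D$. Expand this product.

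In a given term, first average over the leaves that appear in no $\iota_{uv}$. Since $s$ is odd and has bounded variation, each edge that carries such a leaf gives a factor $O(1/L)$. If $m$ clusters appear in the factors $\iota_{uv}$, these factors have average at most $(\ell^C/L)^{m/2}$. This proves (7.2).

2. The sum of $\prod_jZ^+(x_j,y_j)$ over the configurations with a given grouping is at most
$$\hom(\mathcal G,A)=\sum_{(x_u)}\ \prod_{uv\in\mathcal G}A_{x_ux_v}.$$
Suppose that some component of $\mathcal G$ is not a double edge. By (7.2), Lemma A.1 and Lemma 6.4, these configurations contribute at most
$$\ell^C\,\mathbb E\big[\|A\|\,\|A\|_2^{p-1}\big]\le\ell^C\rho_0^{1/2}L^{p/2}=o(L^{p/2}). \tag{7.3}$$
In particular, the odd moments of $S/\sqrt L$ tend to $0$.

3. Suppose that $p$ is even and that $\mathcal G$ consists of $p/2$ disjoint double edges. Since $\int_{-1/2}^{1/2}u^2\,du=1/12$,
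$$\bar s=\prod_{\text{double edges}}\frac{\epsilon}{12}+O(L^{-c}),$$
where $\epsilon=\pm1$ is the relative orientation of the two edges. The error contributes at most $L^{-c}\,\mathbb E\|A\|_2^p=o(L^{p/2})$.

For each of the $(p-1)!!$ pairings of the edges, the main terms add up to $\mathbb E(Q/12)^{p/2}$, minus the configurations in which two double edges touch. The graphs of the latter have no leaf and have a component with at least four edges. So they satisfy (7.3). By Lemma 6.3,
$$\lim_{L\to\infty}\mathbb E\big(S/\sqrt L\big)^p=(p-1)!!\,\Big(\sigma^2\sum_jf_j^2\Big)^{p/2}.$$

Hence $S/\sqrt L$ converges in law to a centered Gaussian of variance $\sigma^2\sum_jf_j^2$. By Lemma 7.1, the other terms in (7.1) are $o(\sqrt L)$ in probability. This proves Theorem 1. ∎

## Appendix A

### A.1. Open gaps

*Proof of Lemma 2.1.* A gap closes at $z$ only if the monodromy matrix $M$ equals $\pm\mathrm{Id}$. The matrix $M^{-1}\partial M/\partial\omega_x$ is a non-zero nilpotent. Its kernel is the line of solutions that vanish at $x$.

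The lines attached to $x-1,x,x+1$ are distinct unless $\omega_x+V_x(t)=E$. Almost surely, there is no $z$ at which this equality holds for $x=2,3,4$ simultaneously. Three nilpotents with distinct kernels span $\mathfrak{sl}_2(\mathbb R)$. So, outside this null set, $M=\pm\mathrm{Id}$ defines a submanifold of codimension $3$ in the variables $(\omega,E,t)$. Its projection to $\omega$ is null. ∎

### A.2. Good points

*Proof of Lemma 2.2.* 1. Since $G_I(p,p)^{-1}=\omega_p-\tau$, (2.6) shows that $\log|G_I(p,p)|$ has uniformly exponential tails. This handles the second condition in (2.7). By Cramer's rule, for $x<y<y'$ and for $x<y$ in an arc $I$,
$$\Lambda(x,y')=\Lambda(x,y)+\Lambda(y,y')-\log|G_{(x,y')}(y,y)|,$$
$$|G_I(x,y)|=|G_I(x,x)|\,e^{-\Lambda(x,y)}\,|G_{I\cap(x,\infty)}(y,y)|.$$
These identities give (a).

2. The first identity shows that $\mathbb E\Lambda$ is additive up to $O(1)$. So $\mathbb E\Lambda(x,y)=\gamma(z)(y-x)+O(1)$ for a continuous function $\gamma$. It is the Lyapunov exponent, because the entries of transfer matrices are, up to bounded factors, of the form $e^{\Lambda}$.

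The one-period transfer matrices generate a group that contains all upper and lower unipotent matrices: vary $\omega$ at the last site and at the first site. This group is $SL_2(\mathbb R)$. By Furstenberg's theorem [BL], an i.i.d. product of bounded matrices generating a non-compact, strongly irreducible subgroup has positive exponent. So $\gamma>0$.

As a function of one $\omega_p$, $\Lambda(x,y)$ equals $\log|\omega_p-\tau|$ plus a constant. Its Doob martingale increments therefore have uniformly bounded exponential moments. Bernstein's inequality gives
$$\mathbb P\big(|\Lambda-\mathbb E\Lambda|>s\big)\le2\exp\Big(-c\min\big(s,\ s^2/(y-x)\big)\Big).$$
A union bound gives the probability estimate.

3. Let $z$ be good and set $g_x=G_{[x,x+\ell]}(x,x)$. For an arc $I=[x,y]$ with $y\ge x+\ell$, the Möbius map that sends $m_{y+1}$ to $m_x$ is
$$m\mapsto G_I(x,x)+\frac{J_y^2\,m\,G_I(x,y)^2}{1-J_y^2\,m\,G_I(y,y)}.$$
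Take $|I|\le2L/3$. At $m=g_{y+1}$, the denominator is a ratio of two diagonal Green functions, so its modulus is at least $R^{-2}$. The resolvent identity gives $G_I(x,x)=g_x+O(e^{-c\ell})$. Hence the map sends the disk of radius $R^{-10}$ around $g_{y+1}$ into the disk of radius $e^{-c\ell}$ around $g_x$.

Composing such maps shows that the monodromy has an attracting fixed point. So $E$ is in a gap. It also shows that $m_x$, and all $G_{[x,y]}(x,x)$ with $y\ge x+\ell$, equal $g_x+O(e^{-c\ell})$.

By Schur's formula, $N_{[x,y]}-N_{[x+1,y]}$ is the indicator of $G_{[x,y]}(x,x)<0$. So the restriction of $H(t)$ to $M$ periods has $M\sum_xn_x+O(\ell)$ eigenvalues below $E$. It also has $MN(z)+O(1)$ of them. Letting $M\to\infty$ proves (b).

4. By (a), the Schur complement of $H-E$ on $X$ is ${\rm diag}(\omega_x-\tau_x)+O(e^{-c\ell})$. Since $|\omega_x-\tau_x|\ge1/R$, this proves (c). ∎

### A.3. Separation of two times

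*Proof of Lemma 2.5.* Take $x=0$ and $k=q+1$. Condition on the disorder outside $\{1,\dots,k\}$. Set $a_j=J_j^2$ and $b_j=V_j-E$, and absorb the contribution of the sites beyond $k$ into $b_k$. Then
$$\tau_0(z)=\text{const}+\cfrac{a_0}{\omega_1+b_1-\cfrac{a_1}{\ddots-\cfrac{a_{k-1}}{\omega_k+b_k}}}.$$
Primes refer to $z'$. By (2.6), outside probability $C/s$ we have $|b_k|,|b_k'|\le s$. Write $\tau_0(z)-\tau_0(z')=\Pi/(PP')$, where $P,P'$ are the two tridiagonal determinants. Then $\Pi$ is a polynomial of degree at most $2$ in each $\omega_j$, and $|PP'|\le Cs^2$.

Expand in the variables $y_j=1/\omega_j$ at $y=0$. We have $P\prod_jy_j=1+O(y)$. So the Taylor coefficients of $\Pi/(PP')$ of bounded order are at most $Cs^C\|\Pi\|$, where $\|\Pi\|$ is the largest coefficient of $\Pi$ in modulus.

For $1\le j\le q$, the coefficients of $y_1^2\cdots y_{j-1}^2y_j$ and of $y_1^2\cdots y_j^2$ in $\tau_0(z)$ are $a_0\cdots a_{j-1}$ and $-a_0\cdots a_{j-1}b_j$. Together with (H2), this gives
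$$c|t-t'|\le\max_{1\le j\le q}\big(|a_{j-1}-a'_{j-1}|+|b_j-b_j'|\big)\le Cs^C\|\Pi\|.$$
A polynomial of bounded degree on a fixed cube satisfies $\mathrm{Leb}\{|\Pi|\le\varepsilon\|\Pi\|\}\le C\varepsilon^a$; see [CW]. The probability in the lemma is thus at most $C/s+C(\varepsilon s^C)^a$. Take $s$ to be a small negative power of $\varepsilon$. ∎

### A.4. A graph inequality

**Lemma A.1.** *Let $A$ be a symmetric $L\times L$ matrix with non-negative entries. Let $\mathcal G$ be a connected multigraph without loops, with $j$ edges and $k$ leaves. If $\mathcal G$ is the double edge, then $\hom(\mathcal G,A)=\|A\|_2^2$. Otherwise*
$$L^{-k/2}\hom(\mathcal G,A)\le\|A\|\,\|A\|_2^{j-1}.$$

*Proof.* We use the iterated Cauchy–Schwarz inequality: if each summation variable appears in at least two factors, the sum of the product is at most the product of the $\ell^2$ norms.

If $k>0$, attach the unit vector $L^{-1/2}\mathbf 1$ to each leaf. Summing over one leaf first produces a vector of norm at most $\|A\|$. The claim follows.

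If $k=0$, pick an edge $uv$, of multiplicity $m$. Let $d_u,d_v\ge2$ be the degrees of its ends. Let $r_x\le\|A\|$ be the $\ell^2$ norm of row $x$. Summing over the other vertices bounds $\hom(\mathcal G,A)$ by
$$\|A\|_2^{\,j-d_u-d_v+m}\sum_{x,y}A_{xy}^m\,r_x^{d_u-m}\,r_y^{d_v-m}.$$
If $m=1$, the sum is at most $\|A\|\,\|A\|_2^{d_u+d_v-2}$. If $m\ge2$, there is at least one factor besides $A_{xy}^2$, because $\mathcal G$ is not the double edge. Bound one such factor by $\|A\|$ and the others by $\|A\|_2$. ∎
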